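# Finite-type slices of arc spaces: a counterexample, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ngô's slice theorem (arXiv:1706.05926, Theorem 1.3) asserts that through every non-degenerate arc on a local complete intersection there passes a finite-type family of arcs having, at every one of its points, the same singularity as the arc space. We show that this is false over every field, already for the quadric $uw=ab$. We then give a short proof of a corrected theorem, with no complete intersection hypothesis. The asserted isomorphism holds wherever the Jacobian order does not drop, and it holds everywhere after inserting one explicit factor. The original statement is true for arcs of Jacobian order at most 1, and it fails in every order $d\ge2$.

## 1. Introduction

Let $X$ be a scheme locally of finite type over a field $k$, and let $\mathcal LX$ be its arc space. For a field $K\supset k$, an arc $x\in\mathcal LX(K)=X(K[[t]])$ is *non-degenerate* if it maps the generic point into the smooth locus of $X$.

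The *Jacobian order* $j(x)$ is the length of the torsion submodule of $x^*\Omega_{X/k}$. Concretely, take local equations for $X$ in an affine space, and let $l$ be the rank of their Jacobian matrix along $x$. Then $j(x)$ is the least order along $x$ of an $l\times l$ minor.

Write $\widehat S_s$ for the formal neighbourhood of $s\in S(K)$ in $S_K$, and $D$ for the formal disc. We write
$$F\approx G\qquad\text{if}\qquad F\times D^\infty\cong G\times D^\infty .$$

A *good slice* through $x\in\mathcal LX(k)$ consists of a $k$-scheme $Y$ of finite type, a point $y\in Y(k)$ and a morphism $\phi:Y\to\mathcal LX$ with $\phi(y)=x$, such that
$$\widehat Y_{y'}\approx\widehat{\mathcal LX}_{\phi(y')}\qquad\text{for every field }K\supset k\text{ and every }y'\in Y(K).$$

The main theorem of [N], Theorem 1.3, states that every non-degenerate arc on a local complete intersection has a good slice. **It cannot be proved at full strength, because it is false.**

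**Theorem A.** *Let $k$ be any field and let $X=\{uw=ab\}\subset\mathbb A^4$. No non-degenerate arc $x\in\mathcal LX(k)$ with $j(x)\ge2$ has a good slice. In particular, the arc $(u,w,a,b)=(t^d,0,0,0)$ has none for $d\geq 2$.*

Here is what is true.

**Theorem B.** *Let $X$ be any $k$-scheme locally of finite type, and let $x\in\mathcal LX(k)$ be non-degenerate. There exist a $k$-scheme $Y$ of finite type, a point $y\in Y(k)$ and a morphism $\phi:Y\to\mathcal LX$ with $\phi(y)=x$, with the following properties. For every field $K\supset k$ and every $y'\in Y(K)$, the arc $x'=\phi(y')$ is non-degenerate, $j(x')\le j(x)$, and:*

1. *$\widehat Y_{y'}\approx\widehat{\mathcal LX}_{x'}\times\widehat W$, where $\widehat W$ is the formal neighbourhood of a $K$-point on a scheme of finite type, given explicitly in (3) below;*
2. *if $j(x')=j(x)$, then $\widehat W$ is a point, so $\widehat Y_{y'}\approx\widehat{\mathcal LX}_{x'}$.*

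**Theorem C.** *In the situation of Theorem B, if $j(x)\le1$, then $x$ has a good slice.*

By Theorem A, the factor $\widehat W$ cannot be removed from Theorem B, and the bound in Theorem C cannot be raised.

### Previous work

Grinberg and Kazhdan [GK] proved in characteristic 0 that $\widehat{\mathcal LX}_x$ has a finite-type model. Drinfeld [D1] proved this over any field, and his is the simplest proof I know. It concerns a single formal neighbourhood. It combines Weierstrass division with a Newton lemma proved by induction on the order of nilpotence. He recast it geometrically in [D2].

Ngô [N] and Bouthier [B], following work of Bouthier and Kazhdan, globalize the construction using pro-smooth covers and non-noetherian schemes. Hauser and Woblistin [HW] and Chiu [C] obtain results along strata of the arc space. In particular, Chiu follows Drinfeld's argument to obtain one finite-type scheme of models for a whole stratum, over a perfect field.

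The mechanism behind Theorem A has been noticed before. Bouthier, Ngô and Sakellaridis [BNS, §2] observe that their global models acquire extra singularities from other points of the curve. Bouthier [B, Introduction] points out that the formal decomposition does not extend to a neighbourhood within schemes of finite type. He also notes that a punctured formal neighbourhood need not have the singularities of the arc space.

### What is new

Theorem A rules out *every* choice of $(Y,y,\phi)$. To my knowledge this refutation and the sharp bound in Theorem C are new.

The simplification in the positive results is Lemma 4. Up to an affine factor and étale maps, it replaces a system $f(z)=0$ by a system
$$c(z)\,w=f(z),$$
which is linear in $w$ with a scalar coefficient. This step takes place in finite dimension, before any arcs appear. The new system can be handled by Weierstrass division alone, exactly like the introductory example of [D1].

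We therefore need neither Drinfeld's inductive lemma nor the morphisms of Weierstrass type, infinite nilradicals and non-noetherian schemes $S_d$ of [N]. The proof of Theorem B uses no result of [N] and does not assume the Grinberg–Kazhdan–Drinfeld theorem. The $\approx$ form of that theorem is the case $y'=y$.

Several ingredients are borrowed. Treating the Weierstrass polynomial as an unknown is Drinfeld's idea. Lemma 2 is the familiar factorization property, as in [FM]. The substitution in Lemma 4 is the one in Tougeron's implicit function theorem [T], and a related space of approximate solutions appears in [N, §5].

## 2. Conventions and two standard facts

A *test ring* over $K$ is a local $K$-algebra $A$ with residue field $K$ and nilpotent maximal ideal $\mathfrak m$. As in [D1], we identify $\widehat S_s$ with the functor sending $A$ to the set of lifts of $s$ to $S(A)$. Thus $D^\infty(A)=\mathfrak m^{\mathbb N}=\mathfrak m[[t]]$. Étale morphisms induce isomorphisms of these functors.

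**(W) Weierstrass preparation and division** [Bou, VII, §3, no. 8]. Let $A$ be a local ring with nilpotent maximal ideal, and let $g\in A[[t]]$ have reduction of finite order $e$. Then $g$ is a non-zero-divisor, and $(g)=(q)$ for a unique monic polynomial $q$ lifting $t^e$. Every series is uniquely of the form $p+q\xi$, with $p$ a polynomial of degree $<e$ and $\xi\in A[[t]]$. In particular, $A[t]/(q)=A[[t]]/(q)$.

**(E) Arcs and étale maps.** If $E\to V$ is an étale morphism of affine schemes, then $\mathcal LE=\mathcal LV\times_VE$. Indeed, a lift to $E$ modulo $t$ of a point of $V(R[[t]])$ extends uniquely modulo every power of $t$. In particular, $\mathcal LE\to\mathcal LV$ is étale.

## 3. The equation $c(z)w=f(z)$

Let $z=(z_1,\dots,z_m)$, $c\in k[z]$ and $f\in k[z]^l$. Put
$$V=\{(z,w)\in\mathbb A^{m+l}: c(z)w=f(z)\}.$$
For $e\ge0$, define
$$M_e(R)=\{(q,p):\ q\in R[t]\text{ monic of degree }e,\ \ p\in(R[t]/q)^m,\ \ c(p)=0,\ f(p)=0\}.$$
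Representing $p$ by polynomials of degree $<e$ shows that $M_e$ is an affine scheme of finite type. Note that $M_0=\operatorname{Spec}k$. We write $\widehat M_{(q,p)}$ for the formal neighbourhood of $(q,\,p\bmod q)$ in $M_{\deg q}$.

**Lemma 1.** *If $\gamma=(z,w)\in\mathcal LV(K)$ and $e=\operatorname{ord}c(z)$ is finite, then $\widehat{\mathcal LV}_\gamma\approx\widehat M_{(t^e,z)}$.*

*Proof.* Let $\tilde z$ be a lift of $z$ over a test ring $A$. By (W), $c(\tilde z)$ is a non-zero-divisor. So $\tilde z$ extends to at most one lift $(\tilde z,\tilde w)$ of $\gamma$, and it extends exactly when $c(\tilde z)$ divides $f(\tilde z)$.

The Weierstrass polynomial of $c(\tilde z)$ is the only monic lift of $t^e$ dividing $c(\tilde z)$, because the quotient by any such divisor is a unit. Hence lifts of $\gamma$ correspond to lifts $(q,\tilde z)$ of $(t^e,z)$ such that $q$ is monic and divides both $c(\tilde z)$ and $f(\tilde z)$.

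Write $\tilde z=p+q\xi$ with $\deg p<e$. The conditions now say that $(q,p)\in\widehat M_{(t^e,z)}(A)$, while $\xi$ is an arbitrary lift of a fixed element of $K[[t]]^m$. ∎

**Lemma 2.** *If $(q_1q_2,p)$ is a $K$-point of $M_e$, with $q_1,q_2$ monic and coprime, then*
$$\widehat M_{(q_1q_2,p)}\cong\widehat M_{(q_1,p)}\times\widehat M_{(q_2,p)}.$$

*Proof.* By Hensel's lemma, a monic lift of $q_1q_2$ over $A$ factors uniquely as a product $\tilde q_1\tilde q_2$ of monic lifts. By the Chinese remainder theorem, $A[t]/(\tilde q_1\tilde q_2)=A[t]/(\tilde q_1)\times A[t]/(\tilde q_2)$. ∎

**Lemma 3.** *Let $\gamma=(z,w)\in\mathcal LV(k)$, with $N=\operatorname{ord}c(z)$ finite. There are an affine open neighbourhood $M^\circ$ of $o=(t^N,z)$ in $M_N$ and a morphism $\psi:M^\circ\to\mathcal LV$ with $\psi(o)=\gamma$, with the following property. Let $\mu=(t^er,p)\in M^\circ(K)$, where $r(0)\ne0$. Then $c$ has order $e$ along $\psi(\mu)$, and*
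$$\widehat M_\mu\approx\widehat{\mathcal LV}_{\psi(\mu)}\times\widehat M_{(r,p)}.$$

*Proof.* Write $z=p_0+t^N\xi$ with $\deg p_0<N$ and $\xi\in k[[t]]^m$. Let $(Q,P)$ be the universal point over $R=\mathcal O(M_N)$, with $\deg P<N$, and put $Z=P+Q\xi$. Since $Z\equiv P \pmod Q$, we can write
$$c(Z)=QU,\qquad f(Z)=QG,\qquad U\in R[[t]],\quad G\in R[[t]]^l.$$
At $o$ we have $Z=z$ and $Q=t^N$, so the function $U(0)\in R$ does not vanish there. Let $M^\circ$ be the open set where $U(0)$ is invertible, and set $\psi=(Z,G/U)$. This is a morphism $M^\circ\to\mathcal LV$, and $\psi(o)=\gamma$.

At $\mu$, the series $c(Z)=t^erU$ has order $e$, and $Z\equiv p\pmod{t^e}$. Lemma 1 gives $\widehat{\mathcal LV}_{\psi(\mu)}\approx\widehat M_{(t^e,p)}$. Now apply Lemma 2 to the coprime factors $t^e$ and $r$. ∎

## 4. Proofs of Theorems B and C

**Lemma 4.** *Let $f\in k[z]^l$, and let $\Delta$ be an $l\times l$ minor of its Jacobian matrix $J$. Put*
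$$X_f=\{f=0\}\subset\mathbb A^m,\qquad V=\{\Delta(z)^2w=f(z)\}\subset\mathbb A^{m+l}.$$
*There is an affine scheme $E$ of finite type, containing $X_f\times\{0\}$, with étale morphisms*
$$X_f\times\mathbb A^l\xleftarrow{\ \alpha\ }E\xrightarrow{\ \beta\ }V$$
*that restrict to the identity on $X_f\times\{0\}$. The functions $\alpha^*\Delta$ and $\beta^*\Delta$ differ by a unit factor.*

*Proof.* Padding an adjugate matrix with zero rows gives a polynomial $m\times l$ matrix $C$ with $JC=\Delta\cdot\mathrm{Id}$. For $v\in\mathbb A^l$, put $z^*=z-\Delta(z)C(z)v$. Taylor expansion gives polynomial identities
$$f(z^*)=f(z)-\Delta(z)^2\bigl(v+H(z,v)\bigr),\qquad\Delta(z^*)=\Delta(z)\rho(z,v),\tag{1}$$
where $H$ has only terms of degree $\ge2$ in $v$, and $\rho(z,0)=1$.

Define endomorphisms of $\mathbb A^{m+l}$ by
$$\alpha(z,v)=(z^*,v),\qquad\beta(z,v)=(z,\,v+H(z,v)).$$
Both fix $\{v=0\}$ pointwise and have Jacobian determinant 1 there. By (1), $\alpha^{-1}(X_f\times\mathbb A^l)=\beta^{-1}(V)$ as schemes. Let $E$ be the open part of this scheme where $\rho$ and the two Jacobian determinants are invertible. ∎

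### Proof of Theorem B

*Step 1: choice of equations.* Replace $X$ by an affine neighbourhood of $x(0)$, with ideal $I\subset k[z]$. Let $l$ be the rank along $x$ of the Jacobian matrix of a set of generators of $I$. Choose an $l\times l$ minor $\Delta$ of order $d=j(x)$ along $x$, and let $f=(f_1,\dots,f_l)$ be the corresponding generators.

At the image of the generic point of $x$, the schemes $X\subset X_f$ are both smooth of dimension $m-l$. They therefore coincide near that point. So there is $h\in k[z]$ with $h(x)\ne0$ and $hI\subset(f)$. If $R$ is a test ring or a noetherian $k$-algebra, we claim:
$$\gamma\in\mathcal LX_f(R)\ \text{ and some coefficient of }h(\gamma)\text{ is a unit}\quad\Longrightarrow\quad\gamma\in\mathcal LX(R).\tag{2}$$
Indeed, $h(\gamma)g(\gamma)=0$ for all $g\in I$. If $R$ is local with nilpotent maximal ideal, (W) gives $g(\gamma)=0$. The noetherian case follows, since a noetherian ring embeds in the product of its Artinian local quotients by Krull's intersection theorem.

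*Step 2: the construction.* Take $V,E,\alpha,\beta$ from Lemma 4. Apply Lemma 3 with $c=\Delta^2$ to the arc $(x,0)$ of $V$, so that $N=2d$. Define
$$Y=M^\circ\times_{\mathcal LV}\mathcal LE,\qquad y=(o,(x,0)),$$
$$\phi:\ Y\longrightarrow\mathcal LE\xrightarrow{\ \alpha\ }\mathcal LX_f\times\mathcal L\mathbb A^l\longrightarrow\mathcal LX_f.$$
Then $\phi(y)=x$. By (E), $Y=M^\circ\times_VE$ is affine of finite type and étale over $M^\circ$.

Shrink $Y$ by inverting a coefficient of $h(\phi)$ that is nonzero at $y$. By (2), $\phi$ now factors through $\mathcal LX$. Also by (2), $\mathcal LX$ and $\mathcal LX_f$ have the same formal neighbourhood at every $\phi(y')$.

*Step 3: formal neighbourhoods.* Let $y'=(\mu,\varepsilon)\in Y(K)$, where $\mu=(t^er,p)$ with $r(0)\ne0$. Since $\alpha$ and $\beta$ are étale, (E) gives
$$\widehat{\mathcal LV}_{\psi(\mu)}\cong\widehat{\mathcal LE}_\varepsilon\approx\widehat{\mathcal LX}_{x'}.$$
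Hence, by Lemma 3,
$$\widehat Y_{y'}\cong\widehat M_\mu\approx\widehat{\mathcal LX}_{x'}\times\widehat M_{(r,p)}.\tag{3}$$
This is assertion 1, with $\widehat W=\widehat M_{(r,p)}$.

By Lemma 3 and the last sentence of Lemma 4, $2\operatorname{ord}\Delta(x')=e\le2d$. Since $h(x')\Delta(x')\ne0$, the scheme $X$ is smooth of dimension $m-l$ at the image of the generic point of $x'$. So $x'$ is non-degenerate, and
$$j(x')\le\operatorname{ord}\Delta(x')=e/2\le d.$$
If $j(x')=d$, then $e=2d$. Thus $r=1$ and $\widehat W$ is a point. ∎

### Proof of Theorem C

If $d=0$, Theorem B already gives a good slice.

Let $d=1$, so that $N=2$. On $M_2$, write $\Delta(p)\equiv\delta_0+\delta_1t\pmod q$. At $o$ we have $\delta_0=0$ and $\delta_1\ne0$. Let $M^*\subset M_2$ be the open set where $\delta_1$ is invertible, and let $M'\subset M^*$ be the closed subscheme $\delta_0=0$.

The additive group acts on $M_2$ by the substitution $t\mapsto t+s$, which sends $(\delta_0,\delta_1)$ to $(\delta_0+s\delta_1,\delta_1)$. So the action map $\mathbb A^1\times M'\to M^*$ is an isomorphism.

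Put $Y'=Y\times_{M_2}M'$, which contains $y$. Since $Y\to M_2$ is étale, we get $\widehat{Y'}_{y'}\times D\cong\widehat Y_{y'}$ for every $y'\in Y'(K)$. At such a point $q$ divides $\delta_1^2t^2$. Hence $q=t^2$, and $r=1$ in (3). Therefore $(Y',y,\phi|_{Y'})$ is a good slice. ∎

## 5. Proof of Theorem A

The idea is as follows. The curve $(t^d,0,0,0)$ deforms to curves $(q(t),0,0,0)$ that pass through the vertex at $d$ distinct times. A finite-type model sees all $d$ passages, and so it has nearby points with $2^d$ branches. A formal arc sees only $t=0$, and the models of nearby arcs have at most $d+1$ branches.

A good slice remains one after extending the base field. So in this section **$k$ is algebraically closed**. We use only $k$-points.

### 5.1. Comparing finite-type models

We use Artin's theorem [A, Cor. 2.6]: *two $k$-schemes of finite type with marked $k$-points, whose completed local rings are $k$-isomorphic, have a common étale neighbourhood of the marked points.*

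The next lemma is contained in the proof of [BNS, Prop. 1.2]. We include an argument for completeness.

**Lemma 5.** *Let $F$ and $G$ be formal neighbourhoods of $k$-points on schemes of finite type. If $F\approx G$, then $F\times D^n\cong G\times D^{n'}$ for some finite $n,n'$.*

*Proof.* The given isomorphism followed by a projection is a formally smooth map $\pi:F\times D^\infty\to G$. The tangent space of $G$ is finite-dimensional. So there is a linear map $D^n\to D^\infty$ such that the induced map $\pi':F\times D^n\to G$ is still surjective on tangent spaces.

Let $A$ be an Artinian test ring, and let $I\subset\mathfrak m$ be an ideal with $\mathfrak mI=0$. Let $\sigma\in(F\times D^n)(A/I)$, and let $\tau\in G(A)$ lift $\pi'(\sigma)$. By formal smoothness of $\pi$, the $F$-component of $\sigma$ lifts to $A$. Hence $\sigma$ has a lift $\tilde\sigma$.

The lifts of a point form a torsor under the tangent space tensored with $I$, compatibly with $\pi'$. We can therefore adjust $\tilde\sigma$ so that $\pi'(\tilde\sigma)=\tau$. Thus $\pi'$ is formally smooth. By [S, Prop. 2.5(i)], the complete local ring of its source is a power series ring over that of $G$. ∎

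For $S$ of finite type and $s\in S(k)$, let $\operatorname{br}(S,s)$ be the number of minimal primes of $\widehat{\mathcal O}_{S,s}$. Adjoining finitely many formal variables does not change this number. By Lemma 5, it depends only on the class of $\widehat S_s$ under $\approx$.

### 5.2. Counting branches

The quadric $X=\{uw=ab\}$ already has the form of §3, with $z=(u,a,b)$, $c=u$ and $f=ab$. Its models are
$$M_e=\{(q,a,b):\ q\text{ monic of degree }e,\ \ \deg a<e,\ \deg b<e,\ \ q\mid ab\}.$$

**Lemma 6.**

1. *If $q$ has degree $d$ and distinct roots, then $\operatorname{br}(M_d,(q,0,0))=2^d$.*
2. *At every point $\mu=(t^e,a,b)\in M_e(k)$, we have $\operatorname{br}(M_e,\mu)\le e+1$.*

*Proof.* (1) We have $M_1=\mathbb A^1\times\{ab=0\}$. By Lemma 2, the completed local ring in question is
$$k[[s_1,a_1,b_1,\dots,s_d,a_d,b_d]]/(a_1b_1,\dots,a_db_d).$$
It has $2^d$ minimal primes.

(2) For $0\le i\le e$, let $P_i\cong\mathbb A^{2e}$ be the space of quadruples of polynomials $(q_1,q_2,a',b')$, where $q_1,q_2$ are monic of degrees $i,e-i$, and $\deg a'<e-i$, $\deg b'<i$. Define
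$$\nu:\ P=\coprod_{i=0}^eP_i\longrightarrow M_e,\qquad(q_1,q_2,a',b')\longmapsto(q_1q_2,\ q_1a',\ q_2b').$$
This map has three properties.

- It is finite. The coefficients of monic factors of $q$ are integral over those of $q$, and $a',b'$ are recovered from $a,b,q_1,q_2$ by Euclidean division.
- It is surjective. If $q\mid ab$ over a field, take $q_1=\gcd(q,a)$. Then $q_2=q/q_1$ divides $b$.
- Each $P_i$ has at most one point over $\mu$. Necessarily $q_1=t^i$ and $q_2=t^{e-i}$, and these determine $a'$ and $b'$.

Since $\nu$ is finite and surjective, its base change to the completed local ring at $\mu$ is a surjection
$$\coprod_{\lambda\in\nu^{-1}(\mu)}\operatorname{Spec}\widehat{\mathcal O}_{P,\lambda}\longrightarrow\operatorname{Spec}\widehat{\mathcal O}_{M_e,\mu}.$$
The source consists of at most $e+1$ spectra of power series rings, each irreducible. So the target has at most $e+1$ irreducible components. ∎

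### 5.3. The contradiction

Let $(Y,y,\phi)$ be a good slice through $x$, and let $d=j(x)\ge2$. The partial derivatives of $uw-ab$ are the four coordinates up to sign, so $d$ is the least order of a coordinate of $x$. By symmetry we may assume $\operatorname{ord}u=d$. Then $a\equiv b\equiv0\pmod{t^d}$.

Shrink $Y$ around $y$ so that the coefficient of $t^d$ in $u$ is invertible on $Y$. For every $y'\in Y(k)$, the arc $\phi(y')$ then has $\operatorname{ord}u=e\le d$. By the slice property and Lemma 1, $\widehat Y_{y'}\approx\widehat M_\mu$ for a point $\mu\in M_e(k)$ with $q=t^e$. Lemma 6(2) gives
$$\operatorname{br}(Y,y')\le d+1\qquad\text{for all }y'\in Y(k).\tag{4}$$

At $y$ itself we have $\widehat Y_y\approx\widehat M_o$, where $o=(t^d,0,0)$. By Lemma 5 and Artin's theorem, the pointed schemes
$$(Y\times\mathbb A^n,(y,0))\qquad\text{and}\qquad(M_d\times\mathbb A^{n'},(o,0))$$
have a common étale neighbourhood $T$ for some $n,n'$.

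The image of $T$ in $M_d\times\mathbb A^{n'}$ is an open neighbourhood of $(o,0)$. The points $((q,0,0),0)$ form an affine space through $(o,0)$, in which the polynomials $q$ with distinct roots are dense. So the image of $T$ contains a $k$-point $((q,0,0),0)$ for which $q$ has distinct roots.

By Lemma 6(1), $T$ has a $k$-point with $2^d$ branches. Hence so does $Y\times\mathbb A^n$, and hence so does $Y$. Since $2^d>d+1$ for $d\ge2$, this contradicts (4). ∎

## 6. Where the original argument fails

In [N, §7], a morphism is called a *formal equivalence* if the formal neighbourhood of each point is $\approx$ to that of its image. The proof of the last lemma there (Lemma 7.2) asserts that this property is preserved by base change along a morphism of finite type.

It is not. The inclusion $\{0\}\to\mathbb A^1$ is a formal equivalence. Its base change along $(a,b)\mapsto ab$ is $\{ab=0\}\to\mathbb A^2$. At the origin, the source has two branches and the target has one.

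Geometrically, divisibility by $q$ in $R[t]$ imposes conditions at all roots of $q$, whereas the formal neighbourhood of an arc sees only the root $t=0$. The factor $\widehat M_{(r,p)}$ in (3) is the contribution of the other roots.
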